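\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A sharp existence criterion for orthogonal domain walls in B\'enard-Rayleigh convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady orthogonal domain walls in convection are heteroclinic orbits of an 8-dimensional reversible system, which perturbs a pair of amplitude equations with coupling constant $g>1$. We prove that the amplitude equations have a transverse heteroclinic for every $g>1$. Its persistence is decided by the sign of an explicit combination $\Gamma$ of cubic coefficients. If $\Gamma>0$ there are two circles of walls, and we find their wave numbers. If $\Gamma<0$ there is no wall near the heteroclinic. For free-free boundaries we compute $\Gamma$. The walls exist for Prandtl numbers below $\mathcal P_1\approx0.545$ or above $\mathcal P_2\approx9.54$, and do not exist in between. This extends and corrects a theorem of Iooss.
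\end{abstract}

\section{Introduction}

A horizontal fluid layer heated from below starts to convect when the Rayleigh number $\mathcal R$ exceeds a threshold $\mathcal R_c$, and the usual outcome is a pattern of rolls. Patches of rolls with different directions meet along domain walls. Symmetric walls were obtained as steady solutions of the Navier-Stokes-Boussinesq (N-S-B) equations by Haragus and Iooss \cite{HIa,HIb}. This paper is about orthogonal walls, for which the rolls are perpendicular to the wall on one side and parallel to it on the other.

Manneville and Pomeau \cite{MP} described these walls formally by the system
\begin{equation}\label{amp}
A_{xxxx}=A(1-A^2-gB^2),\qquad B_{xx}=\e^2B(-1+gA^2+B^2),
\end{equation}
where $\e^4$ is proportional to $\mathcal R^{1/2}-\mathcal R_c^{1/2}$ and $g>1$ depends on the Prandtl number $\mathcal P$. The selection of wave numbers by such walls in non-variational models was studied numerically in \cite{TC,HV}. Buffoni, Haragus and Iooss \cite{BHI} derived (\ref{amp}) from the N-S-B equations, and found by minimization a heteroclinic from $(1,0)$ to $(0,1)$. Iooss \cite{Io23} obtained its transversality for $10/9\le g\le2$, outside a finite set. (The conjecture assumed in \cite{Io24} no longer appears in the latest version of \cite{Io23}.) For the same values of $g$, Theorem 8 of \cite{Io24} asserts that the heteroclinic persists as a one-parameter family of walls, with no sign condition on the higher order coefficients.

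We remove all restrictions on $g$, and find that persistence does require a sign condition. The reason is a balance of energy. The rolls parallel to the wall are forced to have almost the least possible energy, so the other rolls can only have more, up to a negligible error. The difference must be supplied by the non-variational terms. Their work along the heteroclinic is a positive multiple of $\Gamma\e^4\log(1/\e)$, where the logarithm comes from the square root singularity of $A$ in the limit $\e=0$. For free-free boundaries $\Gamma$ takes both signs as $\mathcal P$ varies. Thus the statement one would hope for, that the heteroclinic persists for all Prandtl numbers, is false.

The equation of the corner layer, (\ref{corner}) below, goes back to \cite{MP}. According to \cite{Io23} it was also studied by Buffoni, and we do not claim the existence of a solution as new. What we need is its nondegeneracy, which we prove by an elementary estimate. Gluing a nondegenerate corner profile to an outer solution is a known scheme for second order problems \cite{SF}. The subtraction of the states at infinity and the treatment of the phase equation follow \cite{Io24}. Allowing a jump, to be cancelled at the end, is the idea of Lin \cite{Lin}.

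Section \ref{s2} recalls the reduced system and states the results. Section \ref{s3} deals with the rolls at infinity, the corner layer and the linearized operator. In Section \ref{s4} we solve the problem up to one scalar equation, which is analysed in Section \ref{s5}. The Appendix computes $\Gamma$ for free-free boundaries.

\section{The reduced system and the results}\label{s2}

We consider small steady solutions with zero flux across the wall, which are even and periodic in the coordinate $y$ along the wall, with wave number $k_c(1+\e^2k_-)$. For rigid-rigid, rigid-free and free-free boundaries, they correspond to the bounded solutions of an 8-dimensional system on a center manifold; see \cite[Section 2]{BHI} and \cite[Section 2 and Appendix A.1]{Io24}. With $t=\e x$ as variable, $A$ real and $B$ complex, this system is
\begin{equation}\label{sys}
\begin{aligned}
\e^4A''''&=\e^2k_-A''+A\big(1-\tfrac14k_-^2-A^2-g|B|^2\big)+f,\\
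B''&=B(-1+gA^2+|B|^2)+h.
\end{aligned}
\end{equation}
Put $Z=(A,\e A',\e^2A'',\e^3A''',B,\e B')$. Then $f=\e f_1+\e^2f_2+\e^3f_3+R_1$ and $h=\e h_1+\e^2h_2+\e^3h_3+R_2$. Here $f_j,h_j$ are polynomials in $Z$, compatible with the rotations $B\mapsto e^{i\alpha}B$, whose monomials contain exactly $j$ derivatives. With real coefficients, named as in \cite{Io24},
\begin{align*}
\e f_1&=2d_1\e^2A\im(\bar BB'),\\
\e h_1&=i\e^2\big[(c_0+c_1A^2+c_2|B|^2)B'+c_3B^2\bar B'+c_9BAA'\big],\\
\e^2f_2&=\e^4\big[d_2AA'^2+(d_3+d_4A^2+d_5|B|^2)A''+d_6A|B'|^2+d_7A'(|B|^2)'\big],\\
\e^2h_2&=\e^4\big[c_4B|B'|^2+c_4'\bar BB'^2+c_5BAA''+c_6BA'^2+c_7B'AA'\big].
\end{align*}
The remainders collect the terms of degree at least five, those with at least four derivatives, and the dependence of the coefficients on the parameters. Both $R_1$ and $e^{it/2\e^2}R_2$ are functions, as smooth as we wish, of $k_-$ and of $Z$ with its last two components multiplied by $e^{it/2\e^2}$. On bounded sets they are $O(\e^4+\e^2|k_-|)$ together with their derivatives in $Z$, and $O(\e^2)$ after one differentiation in $k_-$. The system is invariant under $A\mapsto-A$ and under $(t,A,B)\mapsto(-t,A,\bar B)$. Sections \ref{s3} to \ref{s5} use nothing else about it.

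Let $k_c(1+\e^2k_+)$ be the wave number of the rolls at $+\infty$, and $\theta\in\R/2\pi\mathbb Z$ their phase. As in \cite{Io24} we work in the range $|k_\pm|\le\e$. We set
\begin{equation}\label{var}
\omega=\frac{k_+}2,\quad \xi=(1+\e^2k_+)t,\quad \phi=\frac{\xi}{2\e^2}+\theta,\quad Be^{it/2\e^2}=\widetilde Ce^{i\phi}.
\end{equation}

For $\e=0$ the heteroclinic is the pair $(A_0,B_0)$ defined in \cite{BHI} by
\[
A_0=(1-gB_0^2)_+^{1/2},\qquad B_0'^2=\tfrac12(1-B_0^2)^2-\tfrac12A_0^4,\qquad B_0'>0,\qquad B_0(0)=g^{-1/2}.
\]
It satisfies $B_0''=B_0(-1+gA_0^2+B_0^2)$. The function $B_0$ is smooth on each closed half-line, and tends to $0$ and $1$ at the exponential rates $\sqrt{g-1}$ and $\sqrt2$. We use throughout the notations
\begin{gather*}
\gamma=(gB_0^2)'(0)=(g-1)\sqrt{2/g},\qquad \ell=(\e^4/\gamma)^{1/5},\qquad L=\log(1/\e),\\
m(\xi)=\big(\ell+\min(|\xi|,1)\big)^{1/2}.
\end{gather*}
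Thus $A_0\sim\sqrt{\gamma|\xi|}$ as $\xi\to0^-$, and $\ell$ is the width of the layer that smooths this corner. We fix any sufficiently small $\eta>0$, with in particular $2\eta<\min(\sqrt{g-1},\sqrt2)$. We write $\|u\|=\|e^{\eta|\xi|}u\|_{L^2}$ for the norm of $L^2_\eta$. A number $\rho>0$, depending only on $g$ and $\eta$, is fixed in Section \ref{s4}.

\begin{definition}
A wall is a solution of (\ref{sys}) for which $Z$ differs from the rolls of Lemma \ref{rolls} by an element of $L^2_\eta$ on each half-line. Its position is fixed by $\re\widetilde C(0)=g^{-1/2}$. Given $M>0$, the wall is called simple if, for all $\xi$,
\begin{equation}\label{simple}
|Z|\le M,\qquad |A-A_0|\le\rho m+M\ell^{1/2},\qquad |\widetilde C-B_0|\le\rho m^2+M\ell .
\end{equation}
\end{definition}

A simple wall therefore follows the limit profile with a small relative error, except in a corner layer of the natural size. In Section \ref{s3} we construct a smooth profile $A_a$ which resolves this layer.

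\begin{theorem}\label{T1}
For every $g>1$ and all small $\e$, system (\ref{amp}) has a heteroclinic $(A_*,B_*)$ from $(1,0)$ to $(0,1)$, along which the unstable and stable manifolds meet transversally in the level set of the first integral. Uniformly in $\xi=\e x$, we have $A_*-A_a=o(\e^{2/5})$ and $B_*-B_0=o(\e^{6/5})$.
\end{theorem}

Our main result involves the numbers
\begin{gather}
\Gamma=g(d_2-d_4)+d_5-2d_7+c_6-c_5,\label{Gamma}\\
\kappa_-=\frac{8(g-1)^2}{5g^2}\,\Gamma,\qquad \kappa_+=c_0+\frac{c_2+c_3}2+\frac{c_1-c_9}{2g}.\notag
\end{gather}

\begin{theorem}\label{T2}
Let $g>1$ and let $M$ be any sufficiently large number. For $\e$ small enough the following hold.

(i) Every simple wall satisfies
\[
k_+=\kappa_+\e^2+O(\e^{12/5}),\qquad k_-^2=\kappa_-\e^4L+O(\e^4L^{1/2}).
\]

(ii) If $\Gamma<0$, there is no simple wall.

(iii) If $\Gamma>0$, then for each phase $\theta$ there are exactly two walls with
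\begin{equation}\label{near}
|Z|\le M,\qquad |A-A_a|\le\rho m,\qquad |\widetilde C-B_0|\le\rho m^2 .
\end{equation}
They are simple, and have $k_-=\pm\e^2\sqrt{\kappa_-L}+O(\e^2)$. As $\theta$ varies they form two $C^1$ circles of walls, no two of which are translates of each other.
\end{theorem}

\begin{theorem}\label{T3}
For free-free boundaries, with $\sigma=1/\mathcal P$, we have $g=(120\sigma^2+72\sigma+673)/473$ and
\begin{align*}
\frac3{16}\Gamma={}&g\,\frac{120\sigma^2-27\sigma+5}{128}-\frac{40\sigma^2+21\sigma+5}{128}\\
&+\frac{108168\sigma^2+72684\sigma+72160}{473^2}-\frac{37\sigma^2+159\sigma}{50}.
\end{align*}
This vanishes for exactly two Prandtl numbers, $\mathcal P_1\approx0.545$ and $\mathcal P_2\approx9.54$. Close to onset, the N-S-B equations have two circles of steady orthogonal walls if $\mathcal P<\mathcal P_1$ or $\mathcal P>\mathcal P_2$. They have no simple wall if $\mathcal P_1<\mathcal P<\mathcal P_2$.
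\end{theorem}

\begin{remark}
These results contradict Theorem 8 of \cite{Io24}. By \cite[Corollaries 2 and 3]{Io23} and the first integral, the heteroclinic used there satisfies (\ref{simple}). The corrections added to it are uniformly $O(\e)$, so the walls of \cite{Io24} would be simple.

The difference comes from the terms in $z^2$ and $k_-z$ of the bifurcation equation of \cite{Io24}, where $z$ is the coordinate along $U_*'$ and $U_*=(A_*,B_*)$. Both coefficients vanish by translation invariance. Indeed, use $x$ as variable, let $P$ be the potential of (\ref{amp}), and let $\mathcal M$ be the Hessian of the energy at $U_*$. Differentiating $\mathcal MU_*'=0$ gives $\mathcal MU_*''=-D^3P[U_*',U_*']$. The coefficient of $z^2$ is a multiple of $\int D^3P[U_*',U_*',U_*']=0$. The coefficient of $k_-z$ is $\int A_*''^2+\int D^3P[U_*',U_*',U_1]$, where $\mathcal MU_1=(A_*'',0)$, and this is zero as well.
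\end{remark}

\begin{remark}
Three questions are left open. We do not decide the case $\Gamma=0$, which includes variational models. Theorem \ref{T2} applies to rigid plates, but we have not evaluated the sign of $\Gamma$ for them. Finally, (ii) says nothing about walls that are not simple, such as multiple fronts, or about moving walls.
\end{remark}

\section{Setting of the perturbed system}\label{s3}

From now on a prime denotes $d/d\xi$, and $c$ is a constant independent of $\e$. We fix a smooth function $\chi_-$ with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. We put $\chi_+(\xi)=\chi_-(-\xi)$.

\subsection{The rolls at infinity}

Insert (\ref{var}) in (\ref{sys}), and divide the two equations by $(1+\e^2k_+)^4$ and $(1+\e^2k_+)^2$. The system keeps its form, with $B''$ replaced by $(\partial_\xi+i\omega)^2\widetilde C$, and $B$ by $\widetilde C$ elsewhere. The discrepancies are $\e^2k_+$ times bounded smooth functions of $Z$, and we put them in $R_1,R_2$. These remainders are now $2\pi$-periodic in $\phi$. On bounded sets, for $j\le3$,
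\begin{equation}\label{rem}
|\partial_Z^jR_i|\le c\nu,\qquad |\partial_Z^j\partial_{k_\pm}R_i|\le c\e^2,\qquad \nu:=\e^4+\e^2(|k_-|+|k_+|).
\end{equation}
The advantage of the variable $\xi$ is that $\phi$ does not depend on $k_+$.

\begin{lemma}\label{rolls}
There are solutions $(A,\widetilde C)=(A_-,p_-(\phi))$ and $(0,r+p_+(\phi))$, with $A_-,r$ real constants and $p_\pm$ periodic of mean zero, such that
\[
|A_-^2-1+\tfrac14k_-^2|+|r^2-1+\omega^2|+\e^{-4}|p_\pm|+\e^{-2}|p_\pm'|+|p_\pm''|\le c\nu .
\]
Here $A_-,r>0$. The derivatives in $k_\pm$ of the quantities on the left obey the same bound with $\e^2$ in place of $\nu$. The first solution is an equilibrium of the system on the center manifold, and the second is a periodic orbit.
\end{lemma}

\begin{proof}
A function $p$ of mean zero and period $4\pi\e^2$ in $\xi$ satisfies $\sup|p|\le c\e^2\sup|p'|\le c\e^4\sup|p''|$. Take $A=0$ and $\widetilde C=r+p$, with $p(-\phi)=\overline{p(\phi)}$. By reversibility the mean of the second equation is real. The equation splits into
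\[
r(r^2+\omega^2-1)=O(\nu+\e^2\sup|p''|),\qquad p''=O(\nu+\e^2\sup|p''|),
\]
and is solved near $(r,p'')=(1,0)$ by contraction.

Next take $A=A_-$ and $\widetilde C=\beta e^{-i\phi}$ with $\beta$ real, so that $Be^{it/2\e^2}$ is constant. By reversibility we get two real equations,
\[
A_-(A_-^2-1+\tfrac14k_-^2)=O(\nu+|\beta|),\qquad \e^{-4}\beta=O(\nu+|\beta|),
\]
which are solved in the same way. Differentiating both systems and using (\ref{rem}) gives the bounds on the derivatives.
\end{proof}

Now write $\widetilde C=C+\chi_-p_-+\chi_+p_+$. By the lemma, the new terms can again be put in the remainders, which then depend on $\xi$ and $\theta$ and still satisfy (\ref{rem}). We arrive at
\begin{equation}\label{main}
\begin{aligned}
\e^4A''''&=\e^2k_-A''+A\big(1-\tfrac14k_-^2-A^2-g|C|^2\big)+f,\\
(\partial_\xi+i\omega)^2C&=C(-1+gA^2+|C|^2)+h,
\end{aligned}
\end{equation}
where $f$, $h$ and $Z$ are formed with $C$ in place of $B$. The constant $(A_-,0)$ solves (\ref{main}) for $\xi\le-2$, and the constant $(0,r)$ solves it for $\xi\ge2$.

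\subsection{The corner layer}

Setting $\xi=\ell s$ and $A=\sqrt{\gamma\ell}\,a(s)$ leads formally to
\begin{equation}\label{corner}
a''''+a(s+a^2)=0 .
\end{equation}
We write $s_\pm=\max(\pm s,0)$ and $\langle s\rangle=1+|s|$.

\begin{lemma}\label{cl}
Equation (\ref{corner}) has a solution $a$ with the following properties.

(a) The function $\psi=a-\chi_-\sqrt{s_-}$ is bounded, and $\langle s\rangle^{1/2}\psi$, $\psi''$ and $\langle s\rangle^{-1/2}\psi^{(j)}$, $j\le4$, belong to $L^2$.

(b) We have $s+3a^2\ge|s|-2b$, where $b=(s_--a^2)_+$. For all $\varphi\in H^2(\R)$,
\begin{equation}\label{pos}
2\int b\varphi^2\le\tfrac56\,q(\varphi),\qquad \int\varphi^2\le\tfrac{14}9\,q(\varphi),
\end{equation}
where $q(\varphi)=\int\varphi''^2+\min(|s|,1)\varphi^2$.
\end{lemma}

\begin{proof}
Consider $E=E_1+E_2$ on $H^2_{loc}(\R)$, with
\[
E_1(a)=\tfrac12\int a''^2,\qquad E_2(a)=\int\tfrac14(a^2-s_-)^2+\tfrac12s_+a^2 .
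\]
As a test function take $\sqrt{-s}$ for $s\le-1$, $(3-s)^2/16$ on $[-1,3]$, and $0$ for $s\ge3$. It is of class $C^1$, and by convexity $0\le a^2+s\le(1+s)/3$ on $[-1,0]$. Hence
\[
\inf E\le\Big(\frac1{64}+\frac1{32}\Big)+\Big(\frac1{108}+\frac{2187}{262144}+\frac{243}{5120}\Big)<\frac18 .
\]
A minimizing sequence is bounded in $H^2_{loc}$. By lower semicontinuity there is a minimizer $a$, and it solves (\ref{corner}).

(a) On the interval $[-n-1,-n]$, as $n\to\infty$, $a$ is uniformly within $o(1)$ of an affine function, and $|a|$ is within $o(1)$ of $\sqrt n$ in $L^2$. So $a$ has no zero near $-\infty$, and we may suppose $a>0$ there. In that region $|s|\psi^2\le(a^2-s_-)^2$. This gives $\langle s\rangle^{1/2}\psi\in L^2$ and $\psi''\in L^2$, so $\psi$ is bounded. By (\ref{corner}), $|\psi''''|\le c(\langle s\rangle|\psi|+\langle s\rangle^{-7/2})$. Interpolation on unit intervals handles the other derivatives.

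(b) Since $a^2\ge s_--b$, we have $s+3a^2\ge s+2a^2\ge|s|-2b$. The function $\lambda^{-1/2}a(\lambda s)$ has energy $\lambda^2E_1+\lambda^{-3}E_2$, so minimality gives $2E_1=3E_2$. Therefore
\[
\int b^2\le4E_2=\tfrac85E\le\tfrac15 .
\]
Let $S=\sup\varphi^2$. The Fourier transform and $\int(1+p^4)^{-1}dp=\pi/\sqrt2$ give $2\sqrt2\,S\le\int\varphi''^2+\varphi^2$. Also $\int\varphi^2\le S+\int\min(|s|,1)\varphi^2$. Hence $(2\sqrt2-1)S\le q$, so that $S\le\frac59q$ and $\int\varphi^2\le\frac{14}9q$. Finally
\[
2\int b\varphi^2\le\frac2{\sqrt5}\Big(S\int\varphi^2\Big)^{1/2}\le\frac{\sqrt{56}}9\,q\le\frac56\,q .
\]
\end{proof}

\subsection{Change of variables}

Let $\psi_\e(s)=\psi(s)\,(1-\chi_--\chi_+)(\ell^{1/2}s)$, and define
\[
A_a(\xi)=\chi_-(\xi/\ell)A_0(\xi)+\sqrt{\gamma\ell}\,\psi_\e(\xi/\ell).
\]
Then $A_a=A_0$ for $|\xi|\ge2\ell^{1/2}$, and
\begin{equation}\label{Aa}
|A_a-A_0|\le c\ell^{1/2},\qquad |A_a|\le cm .
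\end{equation}
On $[-1,0]$, $A_0/\sqrt{\gamma|\xi|}$ is smooth and equals $1$ at $0$. So $A_a(\ell s)/\sqrt{\gamma\ell}$ tends to $a(s)$ in $C^4_{loc}$. We look for solutions in the form
\begin{equation}\label{ans}
A=A_a+(A_--1)\chi_-+u,\qquad C=B_0+(r-1)\chi_++w,\qquad w=v+iD .
\end{equation}

The unknown $U=(u,v,D,\omega)$ is taken in the space $\mathcal X$ where $u\in H^4_{loc}$, $D\in H^2_{loc}$, $v$ is $H^2_{loc}$ on each closed half-line, $v(0)=0$, and
\[
\|U\|_{\mathcal X}=\|mu\|+\e^2\|u''\|+\e^4\|u''''\|+\|w\|+\|w'\|+\|m^{1/2}w''\|+|\omega|<\infty .
\]
Thus $v'$ may have a jump $\lambda$ at $0$. Second derivatives, and the equations, are understood on $\xi\ne0$. Right hand sides are taken in the space $\mathcal Y$ with norm $\|(F,G)\|_{\mathcal Y}=\|F/m\|+\|m^{1/2}G\|$.

We have $m^2\ge\ell$ and $\e^4=\gamma\ell^5$, and $\int_{-1}^1m^{-1}$ is bounded. The usual interpolation inequalities then give, for $\|U\|_{\mathcal X}\le1$,
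\begin{equation}\label{interp}
\begin{gathered}
\|u^{(j)}\|\le c\ell^{-j-1/2}\ \ (j\le2),\qquad \sup|u^{(j)}|\le c\ell^{-j-1}\ \ (j\le1),\\
\e^3\|u'''\|\le c,\qquad \sup(\e^2|u''|+\e^3|u'''|)\le c\e^{-1/2},\qquad \sup(|w|+|w'|)\le c .
\end{gathered}
\end{equation}

\subsection{The linear operator}

Put $W_1=3A_a^2+gB_0^2-1$ and $W_2=gA_a^2+3B_0^2-1$. We define $\mathcal LU=(F,G)$ by
\begin{align*}
F&=\e^4u''''+W_1u+2gA_aB_0v,\\
\re G&=-v''+W_2v+2gA_aB_0u,\\
\im G&=-D''+(gA_0^2+B_0^2-1)D-2\omega B_0' .
\end{align*}

\begin{lemma}\label{lin}
For small $\e$, the operator $\mathcal L:\mathcal X\to\mathcal Y$ is invertible, and the norm of its inverse is bounded in terms of $g$ and $\eta$ only.
\end{lemma}

\begin{proof}
\emph{Step 1: coercivity.} We show that the form
\[
Q(u,v)=\int\e^4u''^2+W_1u^2+4gA_aB_0uv+v'^2+W_2v^2
\]
satisfies
\begin{equation}\label{coer}
Q(u,v)\ge c^{-1}\int\e^4u''^2+m^2u^2+v'^2+v^2\qquad\text{if }v(0)=0 .
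\end{equation}
Let $W_0=3A_0^2+gB_0^2-1$. It is at least $c^{-1}\min(|\xi|,1)$, and equals $2A_0^2$ for $\xi<0$. Given a small $\delta>0$, (\ref{Aa}) provides $N$ such that, on $I=\{|\xi|\ge N\ell\}$,
\[
|W_1-W_0|+\gamma\ell\le\delta W_0,\qquad |A_a-A_0|\le\delta W_0^{1/2}.
\]
Outside $I$, $W_1/\gamma\ell$ tends uniformly to $s+3a^2$. By Lemma \ref{cl}(b), we have on the whole line
\[
W_1\ge\gamma\ell\big(\min(|s|,1)-2b(s)-o(1)\big)+(1-\delta)W_0\mathbf 1_I .
\]
Apply (\ref{pos}) to $\varphi(s)=u(\ell s)$. With $c_*>0$ independent of $\delta$, we get
\[
\int\e^4u''^2+W_1u^2\ge c_*\int(\e^4u''^2+\ell u^2)+(1-\delta)\int_IW_0u^2 .
\]
On $I$, Young's inequality gives
\[
|4gA_aB_0uv|\le(1-2\delta)W_0u^2+(2g^2B_0^2\mathbf 1_{\xi<0}+c\delta)v^2 .
\]
The complement of $I$ has length $2N\ell$, and $|A_a|\le c_N\ell^{1/2}$ there. So it contributes $o(1)\|\ell^{1/2}u\|_{L^2}\|v\|_{H^1}$ to the cross term. Up to $(c\delta+o(1))\|v\|_{H^1}^2$, what remains of the terms in $v$ is
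\[
Q_0(v)=\int v'^2+W_3v^2,\qquad W_3=gA_0^2+3B_0^2-1-2g^2B_0^2\mathbf 1_{\xi<0}.
\]
Differentiating the equation of $B_0$ gives $B_0'''=W_3B_0'$. Moreover $B_0'>0$, and $W_3$ has the positive limits $g-1$ and $2$. Hence $0$ is the lowest eigenvalue of $-\partial^2+W_3$, and it is simple and isolated. As $B_0'(0)\neq0$, $Q_0$ is coercive in $H^1$ on $\{v(0)=0\}$. Fixing $\delta$ small proves (\ref{coer}).

\emph{Step 2: the unknowns $u,v$.} Conjugation by $\exp(\eta\sqrt{1+\xi^2})$ changes the bilinear form of $Q$ by $O(\eta)$, in the norm that appears in (\ref{coer}). The pair $(F,\re G)$ defines a bounded functional for that norm, since $\|m^{-1/2}v\|_{L^2}\le c\|v\|_{H^1}$. For small $\eta$, the Lax-Milgram theorem gives a unique weak solution with $v(0)=0$, together with the weighted bounds. The equations then bound $\e^4\|u''''\|$ and $\|m^{1/2}v''\|$.

\emph{Step 3: the unknowns $D,\omega$.} The function $B_0$ solves the homogeneous equation for $D$, no nonzero solution of that equation lies in $L^2_\eta$, and $\int2B_0B_0'=1$. So the only possible solution is
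\[
\omega=-\int B_0\im G,\qquad D(\xi)=B_0(\xi)\int_\xi^\infty\frac{d\tau}{B_0(\tau)^2}\int_{-\infty}^\tau B_0\,(\im G+2\omega B_0').
\]
For $\tau>0$ the inner integral equals $-\int_\tau^\infty$. On the negative half-line $B_0$ is comparable to $e^{\sqrt{g-1}\,\xi}$. Since $0<\eta<\sqrt{g-1}$, Young's inequality for convolutions bounds $\|D\|+\|D'\|$ by $c\|m^{1/2}G\|$. The equation bounds $\|m^{1/2}D''\|$.
\end{proof}

\section{Estimates for the right hand side}\label{s4}

We first record the size of the functions (\ref{ans}) when $\|U\|_{\mathcal X}\le c\ell^{3/2}$. Write
\[
A=A_b+\tilde u,\qquad A_b=\chi_-(\xi/\ell)A_0+(A_--1)\chi_- .
\]
Then $|A_b|\le cm$, and $|A_b^{(j)}|\le cm^{1-2j}e^{-2\eta|\xi|}$ for $1\le j\le4$. By Lemma \ref{cl}(a), $\|(\tilde u,0,0,0)\|_{\mathcal X}\le c\ell^{3/2}$, and (\ref{interp}) gives
\begin{equation}\label{ut}
\|m\tilde u\|\le c\ell^{3/2},\qquad \|\tilde u^{(j)}\|\le c\ell^{1-j}\ (j\le2),\qquad \sup|\tilde u^{(j)}|\le c\ell^{1/2-j}\ (j\le1).
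\end{equation}
It follows that $Z$ is bounded, and that
\begin{equation}\label{size}
\begin{gathered}
\|A'\|\le cL^{1/2},\qquad \|A'\|_{L^1}\le c,\qquad \sup|A'|\le c\ell^{-1/2},\\
\|\e^2A''\|+\|\e^3A'''\|+\|C'-B_0'\|+\sup|C'-B_0'|\le c\e^{6/5}.
\end{gathered}
\end{equation}
A monomial with two or three derivatives contains $\e^2A''$, or $\e^3A'''$, or two factors among $\e A'$, $\e C'$, $\e\bar C'$. Therefore
\begin{equation}\label{f23}
\|f_2\|+\|f_3\|+\|h_2\|+\|h_3\|\le c\e^{6/5}.
\end{equation}

Let
\[
\mathcal F(A,C)=\big(\e^4A''''+A(A^2+g|C|^2-1),\ -C''+C(gA^2+|C|^2-1)\big).
\]
System (\ref{main}) on $\xi\ne0$ becomes
\begin{equation}\label{fp}
\mathcal LU=-\mathcal F(A_a,B_0)-\mathcal N(u,w)+\mathcal E(u,w;k_-,k_+,\theta),\qquad k_+=2\omega,
\end{equation}
where
\begin{align*}
\mathcal N_1&=3A_au^2+u^3+2gB_0uv+g(A_a+u)|w|^2,\\
\mathcal N_2&=g(B_0+w)u^2+2gA_auw+B_0|w|^2+(2B_0v+|w|^2)w,\\
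\mathcal E&=\big(f+\e^2k_-A''-\tfrac14k_-^2A,\ -h-\omega^2C\big)+\mathcal F(A_a+u,B_0+w)-\mathcal F(A,C)\\
&\quad+\big(0,\ 2i\omega(C'-B_0')+ig(A_0^2-A_a^2)D\big).
\end{align*}

\begin{lemma}\label{rhs}
(a) $\|\mathcal F(A_a,B_0)\|_{\mathcal Y}=o(\ell^{3/2})$.

(b) At points where $|u|\le2\rho m$ and $|w|\le2\rho m^2$, with $\rho\le1$, the differential of $\mathcal N$ satisfies
\[
m^{-1}|d\mathcal N_1|+|d\mathcal N_2|\le c\rho\,(m|du|+|dw|),
\]
with $c$ depending only on $g$.

(c) $\|\mathcal E(0,0;\cdot)\|_{\mathcal Y}=o(\ell^{3/2})$. As long as $Z$ stays bounded, $\mathcal E$ is Lipschitz in $(u,w)$, from $\mathcal X$ to $\mathcal Y$, with constant $c\e^{1/5}$. If $\|U\|_{\mathcal X}\le\ell^{3/2}$, then $\|\partial_{k_\pm}\mathcal E\|_{\mathcal Y}\le c\e^{3/5}$.
\end{lemma}

\begin{proof}
(a) For $|\xi|\ge1$ the first component is $O(\e^4e^{-2\eta|\xi|})$. For $|\xi|\le1$ it has the form $(\gamma\ell)^{3/2}F_\e(\xi/\ell)$. Here $F_\e\to0$ pointwise by (\ref{corner}), and
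\[
|F_\e|\le c\Big(\langle s\rangle^{-7/2}+\langle s\rangle|\psi|+\sum_{j\le4}|\psi^{(j)}|\Big)\in\langle s\rangle^{1/2}L^2 .
\]
Since $m^2=\ell\langle s\rangle$ there, dominated convergence gives the claim. The second component is $gB_0(A_a^2-A_0^2)$. Its $L^2$ norm is $O(\ell^{3/2})$, and $m^{1/2}\le c\ell^{1/8}$ on its support.

(b) This is read from the formulas, using $|A_a|\le cm\le c$.

(c) We have $A_--1=O(\e^2)$ and $r-1=O(\e^2)$, with derivatives $O(\e)$ in $k_\pm$. For $|\xi|\ge2$, $\mathcal E$ vanishes on the two constant states, for all values of the parameters. So at $u=w=0$, (\ref{size}) and (\ref{f23}) show that its components are $O(\e^2L^{1/2})$ in $L^2_\eta$. Division by $m$ costs a factor $\ell^{-1/2}$, and $\e^{8/5}L^{1/2}=o(\ell^{3/2})$.

Apart from its last bracket, $\mathcal E$ is a function of $(\xi,Z)$ whose differential in $Z$ is $O(\e)$. By (\ref{interp}), $\|dZ\|\le c\ell^{-1/2}\|dU\|_{\mathcal X}$. This gives the Lipschitz constant $c\e/\ell\le c\e^{1/5}$. The last bracket has Lipschitz constant $O(\e+\ell^{1/2})$.

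Finally, $\partial_{k_\pm}\mathcal E$ consists of multiples of $\e^2A''$ and $C'-B_0'$, and of terms that are $O(\e)$ in $L^2_\eta$. Its norm is therefore at most $c\e\ell^{-1/2}\le c\e^{3/5}$.
\end{proof}

We now fix $\rho$ so small that the bound in (b) makes $\mathcal L^{-1}\mathcal N$ Lipschitz with constant $1/4$. By (\ref{interp}) there is $\rho'\in(0,1)$ such that $|u|\le\rho m$ and $|w|\le\rho m^2$ in the ball $\|U\|_{\mathcal X}\le\rho'\ell^{3/2}$.

\begin{proposition}\label{P}
(a) For $|k_-|\le\e$ and any $\theta$, equation (\ref{fp}) has a unique solution $U(k_-,\theta)$ in this ball. It is of class $C^1$ in $(k_-,\theta)$, and uniformly
\[
\|U\|_{\mathcal X}=o(\ell^{3/2}),\qquad \|\partial_{k_-}U\|_{\mathcal X}\le c\e^{3/5}.
\]

(b) A simple wall satisfies $\|U\|_{\mathcal X}\le c\ell^{3/2}$, with $c$ depending on $M$. A wall that satisfies (\ref{near}) coincides with $U(k_-,\theta)$.
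\end{proposition}

\begin{proof}
(a) In the ball $|k_+|\le\e$. By Lemmas \ref{lin} and \ref{rhs}, $\mathcal L^{-1}$ applied to the right hand side of (\ref{fp}) is a contraction of constant $1/2$, which sends $0$ to an element of norm $o(\ell^{3/2})$. It is $C^1$ in all its arguments. The uniform contraction principle and Lemma \ref{rhs}(c) give the result.

(b) A wall defines an element $U$ of $\mathcal X$ which solves (\ref{fp}). If the wall is simple, then $|u|\le\rho m+c\ell^{1/2}$ and $|w|\le\rho m^2+c\ell$. So Lemma \ref{rhs}(b) applies for $|\xi|\ge N\ell$, with $N$ depending on $M$. For $|\xi|\le N\ell$ we have $|\mathcal N_1|\le c\ell^{3/2}$ and $|\mathcal N_2|\le c\ell$, which contributes $O(\ell^{3/2})$ in $\mathcal Y$. Hence
\[
\|U\|_{\mathcal X}\le c\ell^{3/2}+(\tfrac14+c\e^{1/5})\|U\|_{\mathcal X}.
\]
Under (\ref{near}), Lemma \ref{rhs}(b) applies everywhere, and the first term is $o(\ell^{3/2})$. Then $U$ lies in the ball.
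\end{proof}

\section{The bifurcation equation}\label{s5}

In the next two subsections $U$ is any solution of (\ref{fp}) with $\|U\|_{\mathcal X}\le c\ell^{3/2}$. It is a wall exactly when the jump $\lambda$ of $v'$ vanishes.

\subsection{The wave number $k_+$}

Let $j=\im(\bar CC')$. The second equation of (\ref{main}) gives, for $\xi\neq0$,
\[
(j+\omega|C|^2)'=\im(\bar Ch).
\]
The jump of $j$ at $0$ is $-\lambda D(0)=O(\e^{12/5})$. On the right hand side,
\[
\im(\bar C\,\e h_1)=\frac{\e^2}2\Big[\big(c_0+c_1A^2+(c_2+c_3)|C|^2\big)(|C|^2)'+c_9|C|^2(A^2)'\Big],
\]
which is $O(\e^2)$ in $L^1$ by (\ref{size}). The terms in $h_2,h_3$ are $O(\e^{16/5})$ in $L^1$ by (\ref{f23}). For $|\xi|\ge2$, the function $\im(\bar CR_2)$ vanishes on the constant states: on the left because $C=0$, and on the right because $(0,r)$ is a real solution. By (\ref{rem}) its $L^1$ norm is $O(\nu)=O(\e^3)$.

Now $j+\omega|C|^2$ goes from $0$ at $-\infty$ to $\omega r^2$ at $+\infty$. Moreover
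\[
-\int|C|^2(A^2)'=\int A^2(|C|^2)'=\int A_0^2(B_0^2)'+O(\ell^{1/2})=\frac1{2g}+O(\e^{2/5}).
\]
We conclude that
\begin{equation}\label{kplus}
\sup|j|\le c\e^2,\qquad k_+=\kappa_+\e^2+O(\e^{12/5}).
\end{equation}
In particular $\nu\le c(\e^4+\e^2|k_-|)$.

\subsection{The balance of energy}

Let
\begin{align*}
H={}&\e^4\big(A'A'''-\tfrac12A''^2\big)-\tfrac12\e^2k_-A'^2-\tfrac12|C'|^2\\
&+\tfrac12\big(\tfrac14k_-^2-1\big)A^2+\tfrac12(\omega^2-1)|C|^2+\tfrac14(A^4+|C|^4)+\tfrac g2A^2|C|^2 .
\end{align*}
For $\xi\ne0$ we have $H'=fA'-\re(h\bar C')$. The jump of $H$ at $0$ is $-\lambda\lambda_0$, where $\lambda_0=B_0'(0)+o(1)>0$ is the mean of the two values $\re C'(0^\pm)$. Hence
\begin{equation}\label{B}
\lambda\lambda_0=\mathcal B:=H(-\infty)-H(+\infty)+\int\big(fA'-\re(h\bar C')\big),
\end{equation}
and the bifurcation equation is $\mathcal B=0$.

\begin{proposition}\label{PB}
We have
\begin{equation}\label{Bas}
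8\mathcal B=k_-^2-\kappa_-\e^4L+O(\e^2|k_-|+\e^4L^{1/2}).
\end{equation}
For the solutions $U(k_-,\theta)$ of Proposition \ref{P}, we also have $\partial_{k_-}\mathcal B=k_-/4+O(\e^2)$.
\end{proposition}

\begin{proof}
\emph{The end points.} We have
\begin{equation}\label{Hpm}
\begin{aligned}
4H(-\infty)&=-(1-\tfrac14k_-^2)^2+(A_-^2-1+\tfrac14k_-^2)^2,\\
4H(+\infty)&=-(1-\omega^2)^2+(r^2-1+\omega^2)^2 .
\end{aligned}
\end{equation}
By Lemma \ref{rolls} and (\ref{kplus}), $H(-\infty)-H(+\infty)=k_-^2/8+O(\e^4)$.

\emph{The negligible terms.} The remainders contribute $O(\nu)$ to the integral, since $A'$ and $C'$ are bounded in $L^1$. The terms $f_3,h_3$ contribute $O(\e^{3+6/5}L^{1/2})$. Using $C\bar C'=\frac12(|C|^2)'-ij$, the terms $f_1,h_1$ contribute
\begin{equation}\label{w1}
\e^2\int j\,\big[(2d_1-c_9)AA'-c_3(|C|^2)'\big],
\end{equation}
which is $O(\e^4)$ by (\ref{kplus}).

\emph{The terms $f_2,h_2$.} Those with coefficients $d_6,c_4,c_4',c_7$ contribute $O(\e^4)$, and $\int A'A''=0$. Put $J=\int A'^2(|C|^2)'$ and $J_1=\int AA'^3$. Integration by parts gives
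\[
\int A^2A'A''=-J_1,\qquad \int|C|^2A'A''=-\frac J2,\qquad \int(|C|^2)'AA''=-J+O(1).
\]
In the last formula the error consists of a jump term, of size $|\lambda A'(0)|\le c\ell$, and of $\int(|C|^2)''AA'$. This integral is bounded, because $(|C|^2)''$ is the sum of a bounded function and a function of size $\ell^{5/4}$ in $L^2$. So the contribution of $f_2,h_2$ is
\begin{equation}\label{w2}
\e^4\Big[(d_2-d_4)J_1+\tfrac12(2d_7-d_5+c_5-c_6)J+O(1)\Big].
\end{equation}

We claim that $J$ and $J_1$ change by $O(L^{1/2})$ when $(A,C)$ is replaced by $(A_b,B_0)$. For $J$ this follows from (\ref{size}), $\|A_b'\|\le cL^{1/2}$ and $\|\tilde u'\|\le c$. For $J_1$ the difference is
\[
\int\tilde uA'^3+3\int A_bA_b'(A_b'\tilde u'+\tilde u'^2)+\int A_b\tilde u'^3 .
\]
The first integral is at most $\|\tilde u\|\,\|A'\|\sup A'^2\le cL^{1/2}$. The second is $O(L^{1/2})$ because $|A_bA_b'|\le c$. The third equals $-\int\tilde u\,(A_b'\tilde u'^2+2A_b\tilde u'\tilde u'')$. By (\ref{ut}) it is at most
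\[
c\ell^{1/2}\ell^{-1/2}+c\|m\tilde u\|\,\|\tilde u''\|\sup|\tilde u'|\le c .
\]
This proves the claim.

On $[-1,-2\ell]$ we have $A_b=A_0$, $A_0A_0'=-\frac g2(B_0^2)'$ and $A_0'^2(B_0^2)'=\gamma^2/(4g|\xi|)+O(1)$. The rest of the line contributes $O(1)$. Since $\log(1/\ell)=\frac45L+O(1)$,
\[
J=\frac{\gamma^2}{5g}L+O(L^{1/2}),\qquad J_1=-\frac g2J+O(L^{1/2}).
\]
Thus (\ref{w2}) equals $-\gamma^2\Gamma\e^4L/(10g)+O(\e^4L^{1/2})$. As $\kappa_-=4\gamma^2\Gamma/(5g)$, this proves (\ref{Bas}).

\emph{The derivative.} Denote by a dot the derivative in $k_-$ along $U(k_-,\theta)$. Proposition \ref{P} and (\ref{interp}) give
\[
\|\dot A'\|\le c\e^{-3/5},\qquad |\dot\omega|+\sup|\dot C|+\|\dot C'\|+\|\partial_{k_-}j\|\le c\e^{3/5}.
\]
Also $\dot Z$ is the sum of a term $O(\e^{1/5})$ in $L^2_\eta$ and a term $O(\e)$ in $L^\infty$. By (\ref{Hpm}) and Lemma \ref{rolls}, the end points contribute $k_-/4+O(\e^2)$ to $\dot{\mathcal B}$. The other contributions are bounded as follows:
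\begin{itemize}
\item the remainders, by $c(\e^2+\nu\e^{-3/5})$;
\item the terms $f_2,f_3,h_2,h_3$, by $c\e^2(\e^{1/5}L^{1/2}+\e^{6/5}\e^{-3/5})$;
\item the integral (\ref{w1}), by $c\e^2(\e^{3/5}L^{1/2}+\e^2\e^{-3/5})$.
\end{itemize}
Each of these is $O(\e^2)$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P}(b), a simple wall satisfies (\ref{kplus}), and (\ref{Bas}) with $\mathcal B=0$. This first gives $|k_-|\le c\e^2L^{1/2}$, and then (i). If $\Gamma<0$, the formula for $k_-^2$ in (i) is impossible for small $\e$, which is (ii).

Let $\Gamma>0$, fix $\theta$, and consider $\mathcal B$ along $U(k_-,\theta)$. By (\ref{Bas}) it is negative at $k_-=0$ and positive at $k_-=\pm\e$, and each of its zeros satisfies $|k_-|=\e^2\sqrt{\kappa_-L}+O(\e^2)$. In these two intervals $\partial_{k_-}\mathcal B$ has the sign of $k_-$. So there are exactly two zeros, and they are $C^1$ functions of $\theta$.

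At a zero we have $\lambda=0$, hence a wall. It satisfies (\ref{near}) and (\ref{simple}), because $\|U\|_{\mathcal X}=o(\ell^{3/2})$ and $M$ is large. By Proposition \ref{P}(b), no other wall satisfies (\ref{near}).

Suppose that two of these walls differ by a translation $\Delta$ in $\xi$. Comparison at $+\infty$ shows that their phases differ by $\Delta/2\e^2$, so their functions $\widetilde C$ also differ by the translation $\Delta$. But $\widetilde C$ is $C^1$-close to $B_0$, so $\re\widetilde C$ takes the value $g^{-1/2}$ only at $0$. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $f=h=0$, $k_-=0$ and $\theta=0$. The contraction of Proposition \ref{P} preserves the subspace $D=0$, $\omega=0$, on which $\mathcal E=0$. Formula (\ref{B}) gives $\lambda=0$, so the fixed point $U_*$ is a real heteroclinic. The estimates follow from (\ref{interp}).

Let $(u,v)$ be a bounded solution of the variational equation. Both equilibria are hyperbolic, with rates at least $\min(\sqrt{g-1},\sqrt2)$, so this solution decays faster than $e^{-2\eta|\xi|}$. After subtracting a multiple of $(A_*',B_*')$ we may assume $v(0)=0$. Then $U=(u,v,0,0)$ lies in $\mathcal X$ and satisfies $U=-\mathcal L^{-1}d\mathcal N(U_*)U$, whence $U=0$. So the tangent spaces of the two 3-dimensional manifolds have a one-dimensional intersection. This is transversality in the 5-dimensional level set.
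\end{proof}

\appendix
\section{Appendix: free-free boundaries}

We prove Theorem \ref{T3}. The cubic terms are computed at $\mathcal R=\mathcal R_c$, $k=k_c$. We only need those with at most two derivatives.

\subsection{Invariance of $\Gamma$}

\begin{lemma}\label{inv}
The number $\Gamma$ is not changed by the following operations on the cubic terms of (\ref{sys}), where $\mu_1,\mu_2$ are real:

(a) applying $1+\mu_1\partial^2$ to those of the first equation, or $1+i\mu_1\partial+\mu_2\partial^2$ to those of the second;

(b) substituting $A+\mu_1A''$ for $A$, or $B+i\mu_1B'$ for $B$;

(c) adding to the second equation the second derivative of $BA^2$ or of $B|B|^2$;

(d) adding $-\frac12\delta E/\delta A$ to $f$ and $\delta E/\delta\bar B$ to $h$, where $E$ is the integral of a reversible, rotation invariant quartic density with two derivatives, even in $A$.
\end{lemma}

\begin{proof}
The first operation in (a) adds to $(d_2,d_4,d_5,d_7)$ a multiple of $(6,3,g,2g)$. The first operation in (b) adds to $(d_4,d_5,c_5)$ a multiple of $(-3,-g,2g)$. Among the coefficients in (\ref{Gamma}), the other operations in (a), (b), (c) only affect $c_5$ and $c_6$, through a multiple of $B(A^2)''$. In each case (\ref{Gamma}) is unchanged.

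In (d), modulo exact derivatives, the densities containing $A$ are spanned by $A^2A'^2$, $|B|^2A'^2$, $AA'(|B|^2)'$ and $A^2|B'|^2$. The first three produce equal increments of $(d_2,d_4)$, of $(d_5,d_7,c_6)$ and of $(c_5,c_6)$ respectively. The last affects none of these coefficients.
\end{proof}

\subsection{The cubic symbol}

Scale the layer to $0<z<\pi$, so that $\mathcal R_c=27/4$ and $k_c^2=1/2$. The steady equations for $\bu=(\bV,T)$ are
\[
\sigma(\bV\cdot\nabla)\bV+\nabla p=\Delta\bV+\mathcal R_cT\mathbf e_z,\qquad \bV\cdot\nabla T=\Delta T+V_z,\qquad \nabla\cdot\bV=0 .
\]
Let $\langle\cdot\rangle$ be twice the mean value. The weak form is $\mathfrak a(\bu,\cdot)+\mathfrak b(\bu,\bu,\cdot)=0$, with
\begin{align*}
\mathfrak a(\bu,\tilde\bu)&=\langle\nabla\bV:\nabla\tilde\bV+\mathcal R_c(\nabla T\cdot\nabla\tilde T-T\tilde V_z-V_z\tilde T)\rangle,\\
\mathfrak b(\bu,\tilde\bu,\hat\bu)&=\langle\sigma(\bV\cdot\nabla)\tilde\bV\cdot\hat\bV+\mathcal R_c(\bV\cdot\nabla\tilde T)\hat T\rangle .
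\end{align*}
The form $\mathfrak a$ is symmetric, and $\mathfrak b$ is antisymmetric in its last two arguments.

For a horizontal wave vector $\bk_j$ put $s_j=|\bk_j|^2$ and $\tau_j=1/(1+s_j)$. Listing horizontal velocity, vertical velocity and temperature, we define
\[
\bu_j=\big(is_j^{-1}\bk_j\cos z,\ \sin z,\ \tau_j\sin z\big)\,e^{i\bk_j\cdot\mathbf x}.
\]
If $V(\bk)$ is the coefficient of $e^{i\bk\cdot\mathbf x}\sin z$ in $V_z$, then
\[
\mathfrak a(\bu,\bu_4)=\Lambda(s_4)V(-\bk_4),\qquad \Lambda(s)=\frac{(s-\frac12)^2(s+4)}{s(1+s)} .
\]

Expand a solution on the center manifold in powers of its initial datum. Each term is a sum of polynomials in $x$ times exponentials. The first order term is obtained from the modes $\bu_j$ by differentiating in the $x$ component of $\bk_j$, at $(0,\pm k_c)$ and $(\pm k_c,0)$. We may therefore compute with symbols, whose Taylor series act on polynomials as differential operators. At second order, the modes $1$ and $2$ generate the field $\bU_{12}$ defined by $\mathfrak a(\bU_{12},\cdot)=-\mathfrak b(\bu_1,\bu_2,\cdot)-\mathfrak b(\bu_2,\bu_1,\cdot)$. By the up-down symmetry, no critical mode is added at this order. At third order, summing over $\bk_1+\bk_2+\bk_3=-\bk_4$,
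\begin{equation}\label{third}
\Lambda(s_4)V(-\bk_4)+\tfrac12\sum\mathcal T\,V(\bk_1)V(\bk_2)V(\bk_3)=0,
\end{equation}
where $\mathcal T=\mathfrak b(\bu_3,\bU_{12},\bu_4)+\mathfrak b(\bU_{12},\bu_3,\bu_4)$.

Near $(0,k_c)$ and $(k_c,0)$, (\ref{third}) is a pair of amplitude equations. It differs from the cubic part of (\ref{sys}), apart from scaling, in two ways. First, $\Lambda$ is not a pure power of the slow wave number, and dividing by the extra factor is operation (a) of Lemma \ref{inv}. Second, the coefficients $V$ are not the normal form amplitudes. By the symmetries, their resonant parts are multiples of $A+\mu_1A''$ and $B+i\mu_2B'$, plus cubic terms. The linear part of this change is covered by (a) and (b). The cubic part is covered by (c), since in the first equation it is differentiated four times. So $\Gamma$ can be read from $\mathcal T$.

By the antisymmetry of $\mathfrak b$, we have $\mathcal T=\frac12\mathfrak a(\bU_{12},\bU_{34})+\Omega$, where
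\[
\Omega=\tfrac12\big[\mathfrak b(\bu_4,\bu_3,\bU_{12})-\mathfrak b(\bu_3,\bu_4,\bU_{12})\big]+\mathfrak b(\bU_{12},\bu_3,\bu_4)
\]
is antisymmetric in $3,4$. The first part of $\mathcal T$ is the gradient of a quartic functional. By Lemma \ref{inv}(d), only $\Omega$ contributes to $\Gamma$.

Put $n=\bk_1\cdot\bk_2$, $\mathbf K=\bk_1+\bk_2$ and $S=|\mathbf K|^2$, and let $\Pi$ be the projection orthogonal to $\mathbf K$. Omitting exponentials, $\bV_1\cdot\nabla$ acts on the factors $\cos z$ and $\sin z$ of the mode $2$ by
\[
\cos z\mapsto-\tfrac12(1+n/s_1)+\tfrac12(1-n/s_1)\cos2z,\qquad \sin z\mapsto\tfrac12(1-n/s_1)\sin2z .
\]
Solving the linear problem then gives
\begin{gather*}
\bU_{12}=\Big(\frac{i\sigma(s_1-s_2)}{2s_1s_2}\Big(\frac{\cos2z}{S+4}-\frac1S\Big)\Pi\bk_1+2iY\mathbf K\cos2z,\ SY\sin2z,\ \Theta\sin2z\Big),\\
Y=-\frac{\sigma(S+4)F+\mathcal R_cG}{(S+4)^3-\mathcal R_cS},\qquad \Theta=\frac{SY-G}{S+4},\\
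F=1-\frac n{2s_1}-\frac n{2s_2}+\frac2S\Big(1-\frac{n^2}{s_1s_2}\Big),\qquad
G=\frac{\tau_2}2\Big(1-\frac n{s_1}\Big)+\frac{\tau_1}2\Big(1-\frac n{s_2}\Big).
\end{gather*}
When $\mathbf K$ is parallel to the $x$ axis, the term in $\Pi\bk_1$ is a $y$-independent velocity in the $y$ direction. It cancels from the sum by evenness in $y$, and we omit it. The $z$-independent velocity in the $x$ direction is zero by the flux condition. With this convention all the symbols are analytic in the slow wave numbers.

Put $e=\bk_3\cdot\bk_4/(s_3s_4)$, $\varrho=\mathcal R_c\tau_3\tau_4$ and $\varsigma=1-1/(2s_3)-1/(2s_4)$. If $\bU^h$ is the horizontal velocity of $\bU_{12}$, then
\[
\mathfrak b(\bU_{12},\bu_3,\bu_4)=\tfrac i2(\bk_3-\bk_4)\cdot\big\langle\bU^h\,[(\varrho+\sigma)\sin^2z-\sigma e\cos^2z]\big\rangle .
\]
The other two terms of $\Omega$ follow from the rule above. The result is
\begin{gather}
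\Omega=(s_4-s_3)\,\alpha+(s_1-s_2)\,\beta,\label{Om}\\
\alpha=\frac Y2(\varrho+\sigma+3\sigma e)+\frac\sigma4\,eSY+\frac\varrho4(1+e)\Theta,\notag\\
\beta=\frac{\sigma\,\bk_3\cdot\Pi\bk_1}{2s_1s_2}\Big[\frac{\varrho+\sigma(\varsigma-2e)}S+\frac{\varrho+\sigma(\varsigma+2e)}{2(S+4)}\Big].\notag
\end{gather}

Consider critical wave vectors with $\bk_3=-\bk_1$ and $\bk_4=-\bk_2$, and let $\mu$ be the cosine of the angle between $\bk_1$ and $\bk_2$. For $\mu>-1$,
\begin{gather*}
S=1+\mu,\qquad F=3(1-\mu),\qquad G=\tfrac23(1-\mu),\\
e=2\mu,\qquad \varrho=3,\qquad \varsigma=-1,\qquad \bk_3\cdot\Pi\bk_1=-\tfrac14(1-\mu).
\end{gather*}
Here $\Omega=0$ and $\mathcal T=-\frac12(\sigma FSY+\mathcal R_cG\Theta)$. For $\mu=1,0,-1$ this equals $0$, $\frac3{10}+\frac{90}{473}(\sigma+\frac3{10})^2$ and $\frac32$ respectively. So the coefficient of $A^3$ and of $B|B|^2$ in (\ref{third}) is $\frac32$, and
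\[
g=1+\tfrac43\mathcal T|_{\mu=0}=\frac{120\sigma^2+72\sigma+673}{473}.
\]
This classical value \cite{SLB} agrees with the figures in \cite{Io24}: $g_{\min}=1.423$, and $g=2$ at $\mathcal P=0.8078$.

Regarding $Y,\alpha,\beta$ as functions of $\mu$, we also find
\begin{equation}\label{num}
\begin{gathered}
Y(0)=-\frac{60\sigma+18}{473},\qquad Y'(0)=\frac{39084\sigma+13428}{473^2},\\
\alpha(0)=-\frac{30\sigma^2+108\sigma+77}{473},\qquad \alpha'(0)=\frac{-79788\sigma^2+29484\sigma+682}{473^2},\\
\beta'(0)=\frac{37\sigma^2+159\sigma}{50}.
\end{gathered}
\end{equation}

\subsection{The value of $\Gamma$}

We measure slow wave numbers in units of $k_c$. In the scaling of (\ref{sys}), $iq$ then stands for $2\e^2\partial_t$. The sum $\frac12\sum\Omega$ enters $f$ with the factor $-\frac23$, and $h$ with the factor $\frac23$. There are three kinds of pairs $(1,2)$.

\emph{Nearly opposite wave vectors.} Here $\beta$ is absent. Consider the first equation, and let $q$ be the total slow wave number of the pair. Then $s_4-s_3=\frac12(q^2+2qq_3)$ is of second order, so $\alpha$ is needed only at order zero. There $S=0$, $G=\frac43$, $\Theta=-\frac13$, $e=-2$ and $\varrho=3$. Moreover $F=6$ for a pair of $A$ modes, and $F=2$ for a pair of $B$ modes. The two values of $\alpha$ are
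\[
\alpha_A=\frac{120\sigma^2-27\sigma+5}{128},\qquad \alpha_B=\frac{40\sigma^2+21\sigma+5}{128}.
\]
Counting the two orders of the pair, the contribution to $f$ is $\frac43\e^4(A\Phi''+2A'\Phi')$, with $\Phi=\alpha_AA^2+\alpha_B|B|^2$. It gives $d_2-d_4=\frac{16}3\alpha_A$ and $d_7=\frac83\alpha_B$.

In the second equation, $c_6-c_5$ is read by taking $B$ constant and two $A$ modes with opposite slow wave numbers. Then $s_3=s_4$, and there is no contribution.

\emph{Nearly equal wave vectors.} For $A$ modes, $\alpha$ and $\beta$ vanish at order zero, so (\ref{Om}) is at least of third order. Pairs of $B$ modes give terms that do not contain $A$.

\emph{One $A$ mode and one $B$ mode.} Up to reflections and permutations,
\[
\bk_1=k_c(q_1,-1),\quad \bk_2=k_c(p_2-1,0),\quad \bk_3=k_c(q_3,1),\quad \bk_4=k_c(p_4+1,0),
\]
with $q_1+p_2+q_3+p_4=0$. Modulo terms quadratic in $(p_2,p_4)$, we have $s_4-s_3=p_4-q_3^2/2$ and $s_1-s_2=p_2+q_1^2/2$. For $p_2=p_4=0$ the wave vectors are critical to first order, with $\mu=-q_1$. So, modulo the same terms, the second order part of $\Omega$ is
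\[
\Omega_2=\tfrac12\big(\beta(0)-\alpha(0)\big)q_1^2-q_1\big[\alpha(0)(p_2+p_4)+\alpha'(0)p_4+\beta'(0)p_2\big].
\]
There are two orders for the pair and two reflections. In the second equation the test mode is $4$, and $\frac12\sum\Omega$ has the symbol $2\Omega_2$. In the first equation the test mode is $3$, and by antisymmetry the symbol is $-2\Omega_2$, symmetrized in $p_2,p_4$. The contributions are therefore
\[
c_6-c_5=-d_5=\tfrac83\big(\beta(0)-\alpha(0)\big),\qquad d_7=\tfrac83\big(2\alpha(0)+\alpha'(0)+\beta'(0)\big).
\]

Adding the three cases, we obtain
\[
\tfrac3{16}\Gamma=g\alpha_A-\alpha_B-2\alpha(0)-\alpha'(0)-\beta'(0).
\]
With (\ref{num}) this is the formula of Theorem \ref{T3}. With rounded coefficients it reads
\[
\tfrac3{16}\Gamma=0.23784\,\sigma^4+0.08919\,\sigma^3+0.74269\,\sigma^2-3.31337\,\sigma+0.33905 .
\]
This polynomial is strictly convex for $\sigma\ge0$. It is positive at $\sigma=0$ and $\sigma=2$, and negative at $\sigma=1$. So it has exactly two positive roots, $\sigma\approx0.1048$ and $\sigma\approx1.834$. Since $g>1$ for all $\sigma\geq0$, Theorem \ref{T2} applies, and Theorem \ref{T3} is proved.

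\end{document}
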